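\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\one}{\mathbf 1}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\title{Partitioning perfect graphs into cliques and\\ independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a graph \emph{$k$-coverable} if its vertex set is a union of $k$ sets,
each a clique or an independent set. K\'ezdy, Snevily and Wang proved in 1996
that only finitely many perfect graphs are minimal with the property of not
being $k$-coverable. We show that the largest of them has
$((1/2+o(1))k)^{k^2/4}$ vertices.

We also recognise $k$-coverable perfect graphs on $n$ vertices in time
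$k^{(1/4+o(1))k^2}n^{O(1)}$, and show that the constant $1/4$ is optimal under
the strong exponential time hypothesis. Finally, we show that the largest
$(r,r)$-split critical graph, in the sense of Gy\'arf\'as, has
$\Theta(r)^{R(r+1,r+1)}$ vertices, where $R$ is the Ramsey number.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-coverable} if its vertex set has a partition into $k$
possibly empty sets, each of which is a clique or an independent set. The least
such $k$ is the \emph{cochromatic number} \cite{lesniak}. A graph is
\emph{$k$-critical} if it is not $k$-coverable but all its proper induced
subgraphs are. Let $P(k)$ be the largest number of vertices in a $k$-critical
perfect graph. In other words, $P(k)$ is the size of the induced subgraphs that
one must inspect to be sure that a perfect graph is $k$-coverable.

Without perfection there is no such bound, as odd cycles already show for
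$k=2$. K\'ezdy, Snevily and Wang \cite{kezdy} proved that $P(k)$ is finite.
Their motivation was the case of permutation graphs, where the problem is to
split a permutation into $k$ monotone subsequences. Feder and Hell
\cite{feder} showed that $P(k)\le k^{O(k^2)}$, and W\"arn's version of their
argument \cite{warn} gives $P(k)\le(4k)^{k^2/4+2}$ for $k\ge3$.

The lower bounds in the literature are much smaller. Disproving a conjecture of
Barber, W\"arn \cite{warn} found $k$-critical permutation graphs with at least
$(k/6)^{2.46}$ vertices, and asked whether the true growth for permutations is
polynomial or exponential. For perfect graphs, a reduction of Kolay, Panolan,
Raman and Saurabh \cite{kolay} from satisfiability implicitly gives
$P(k)\ge2^{k-1}$, when it is applied to the formula consisting of all full
clauses on $k-1$ variables.

Our main result is that
\[
P(k)=\Big(\big(\tfrac12+o(1)\big)k\Big)^{k^2/4}.
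\]
So the Feder--Hell bound has the right form, and we obtain the constants in both
the exponent and the base. If instead we prescribe $r$ independent sets and $s$
cliques, with $r\ge2$ and $1\le s\le r$, then the answer is $r^{\Theta(rs)}$. It
is $((1+o(1))r)^{rs}$ as soon as $s/\log r\to\infty$. Our examples are weakly
chordal. We do not claim that they are permutation graphs, so our lower bounds
concern the perfect-graph form of W\"arn's question.

Gy\'arf\'as \cite{gyarfas} studied a version of the problem for arbitrary
graphs. Here the vertices are to be split into a set with no clique of size
$r+1$ and a set with no independent set of size $s+1$. Write $F(r,s)$ for the
order of the largest minimal graph with no such split. He proved that $F(r,s)$
is finite, and that it is at least $R(r+2,s+2)-1$, where $R$ denotes the Ramsey
number. We show that
\[
F(r,r)=\Theta(r)^{R(r+1,r+1)}.
\]
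In particular $F(r,r)$ is doubly exponential in $r$. The new part here is the
lower bound, since an upper bound of this form follows from
\cite[Lemma 13]{warn}.

Our methods also determine the complexity of recognition. Heggernes, Kratsch,
Lokshtanov, Raman and Saurabh \cite{heggernes} showed how to decide whether a
perfect graph on $n$ vertices is $k$-coverable in time $k^{O(k^2)}n^{O(1)}$.
Under the exponential time hypothesis, the reduction in \cite{kolay} rules out
time $2^{o(k)}n^{O(1)}$. We rule out time $k^{o(k^2)}n^{O(1)}$ under the same
hypothesis. Moreover we give an algorithm that takes time
$k^{(1/4+o(1))k^2}n^{O(1)}$, and we show that $1/4$ cannot be lowered unless
the strong exponential time hypothesis fails.

Section 2 fixes notation and collects some known facts. Section 3 contains a
simple example of factorial size, and Section 4 develops it into our main
construction. In Section 5 we run this construction inside a Ramsey graph. The
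matching upper bounds are proved in Section 6, and the results on recognition in
Section 7. Section 8 lists some questions that remain.

\section{Initial remarks}

We write $\omega$ and $\alpha$ for the clique and independence numbers.
Logarithms are natural unless a base is shown. The \emph{join} of two graphs is
their disjoint union together with all edges between them.

A graph is \emph{$(r,s)$-coverable} if its vertex set has a partition into $r$
independent sets and $s$ cliques. An \emph{$(r,s)$-split}, or just a
\emph{split}, is a partition $(A,B)$ of the vertex set with $\omega(A)\le r$
and $\alpha(B)\le s$. Complements of perfect graphs are perfect \cite{lovasz},
so a perfect graph is $(r,s)$-coverable iff it has an $(r,s)$-split.

A graph is \emph{$(r,s)$-critical} if it has no $(r,s)$-split but all its proper
induced subgraphs have one. Thus $F(r,s)$ is the largest order of an
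$(r,s)$-critical graph. We write $P(r,s)$ for the largest order of a perfect
one. Taking complements shows that both functions are symmetric.

A graph is \emph{weakly chordal} if neither it nor its complement has an induced
cycle of length at least $5$. Such graphs are perfect \cite{hayward}. Long
cycles and their complements are connected, and none of their vertices has a
clique as its neighbourhood. Hence the following operations preserve weak
chordality:
\begin{itemize}[nosep]
\item taking complements, disjoint unions and joins;
\item adding a vertex whose neighbours form a clique;
\item adding a vertex whose non-neighbours form an independent set.
\end{itemize}
In particular \emph{cographs}, the graphs built from single vertices by disjoint
unions and joins, are weakly chordal.

We pass between $k$ and $(r,s)$ as in \cite[Lemma 9 and Proposition 15]{warn}.
Suppose $k=r+s$. Given $G$, take its disjoint union with a complete $r$-partite
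graph with parts of size $k+1$, and join the result to a disjoint union of $s$
cliques of size $k+1$. Call this graph $G^*$. If $G$ is perfect, or weakly
chordal, then so is $G^*$.

\begin{lem}\label{pad}
The graph $G^*$ is $k$-coverable iff $G$ is $(r,s)$-coverable. Moreover
\[
\max_{r+s=k}P(r,s)\le P(k)\le\sum_{r+s=k}P(r,s).
\]
\end{lem}

\begin{proof}
Given an $(r,s)$-covering of $G$, add one of the new parts to each independent
set and one of the new cliques to each clique. Conversely, take a $k$-covering
of $G^*$. Each of the $r$ new parts has two vertices in a common class. These
$r$ classes are not cliques, so they are independent, and hence distinct.
Similarly there are $s$ classes which are cliques and are not independent. This
accounts for all the classes, so $G$ is $(r,s)$-coverable.

If $G$ is perfect and $(r,s)$-critical, then $G^*$ is not $k$-coverable, but
$G^*-v=(G-v)^*$ is for every vertex $v$ of $G$. So a $k$-critical induced
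subgraph of $G^*$ contains $G$, which gives the first inequality. For the
second, take a $k$-critical perfect graph and choose an $(r,s)$-critical induced
subgraph for each $r+s=k$. Their vertices together induce a graph that is not
$k$-coverable, and this must be the whole graph.
\end{proof}

\section{A first example}

Throughout Sections 3 to 5 we assume $r,s\ge1$.

A \emph{constraint} in a graph $G$ is either a clique $Q$ with $1\le|Q|\le r$ or
an independent set $I$ with $1\le|I|\le s$. For a single vertex we must say
which kind is meant. A partition $(A,B)$ \emph{obeys} $Q$ if
$Q\not\subseteq A$, and obeys $I$ if $I\not\subseteq B$. Constraints can be
enforced without changing $r$ or $s$, using gadgets that generalise the clause
vertices of \cite{kolay}.

\begin{lem}\label{gadget}
Let $\mathcal C$ be a family of constraints in $G$. By adding at most
$(r+1)(s+1)|\mathcal C|$ vertices to $G$, we can form a graph $G^+$ with the
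following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item If $G$ is weakly chordal, then so is $G^+$.
\item $G^+$ has a split iff $G$ has a split obeying $\mathcal C$.
\item Suppose no split of $G$ obeys $\mathcal C$, but there are $N$ constraints
$C$ for which some split obeys $\mathcal C\setminus\{C\}$. Then $G^+$ has an
$(r,s)$-critical induced subgraph with at least $N$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For each clique constraint $Q$, add a set $W_Q$ inducing a disjoint union of
$s+1$ cliques of size $r+1-|Q|$, and join it to $Q$ only. Then, for each
independent constraint $I$ in turn, add a set $W_I$ inducing a complete
$(r+1)$-partite graph with parts of size $s+1-|I|$, and join it to all earlier
vertices outside $I$. If we add the vertices one by one, then each is of one of
the two kinds listed in Section 2. This gives (a).

Let $(A,B)$ be a split of $G^+$. The set $B$ cannot meet all $s+1$ cliques of
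$W_Q$, so one of them lies in $A$. Together with $Q$ it forms a clique of size
$r+1$, so $Q\not\subseteq A$. Similarly one part of $W_I$ lies in $B$, and so
$I\not\subseteq B$.

Conversely, take a split of $G$ obeying $\mathcal C$. Add every $W_Q$ to $A$ and
every $W_I$ to $B$. A clique in $A$ that meets $W_Q$ is contained in the union
of $Q\cap A$ and one component of $W_Q$, so it has size at most $r$. An
independent set in $B$ that meets $W_I$ is contained in the union of $I\cap B$
and one part of $W_I$, so it has size at most $s$. This proves (b).

In (c), the graph $G^+$ has no split. By (b) applied to
$\mathcal C\setminus\{C\}$, the graph $G^+-W_C$ has one for $N$ choices of $C$.
A critical induced subgraph must meet each of these $N$ disjoint sets $W_C$.
\end{proof}

W\"arn \cite[Section 6]{warn} used the paths from the root of a tree to show
that the lemma on Boolean functions behind his upper bound is nearly sharp. Our
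approach is to realise examples of this kind as splits of graphs. Here is the
simplest case.

\begin{prop}\label{first}
If $a\ge1$ and $r\ge2a+1$, then $P(r,1)\ge a!$.
\end{prop}

\begin{proof}
Consider the rooted tree whose nodes are the sequences of distinct elements of
$\{1,\ldots,a\}$, the children of a sequence being its extensions by one term.
It has $a!$ leaves. Let $G$ have a vertex $v_\nu$ for every node $\nu$, and a
vertex $u_\nu$ for every node other than the root. All pairs are adjacent,
except for the pairs $u_\nu v_\nu$ and the pairs $u_\nu u_\mu$ where $\nu$ and
$\mu$ have the same last term. The complement of $G$ is a disjoint union of
cliques with pendant edges attached, so $G$ is weakly chordal.

Impose the independent constraint $\{v_{\rm root}\}$ and, for each node $\nu$,
the clique constraint
\[
Q_\nu=\{v_\nu\}\cup\{u_\mu\mid\mu\text{ is a child of }\nu\}.
\]
Suppose an $(r,1)$-split obeys them all. Then $v_{\rm root}\in A$. Whenever
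$v_\nu\in A$, some child $\mu$ has $u_\mu\in B$, and then $v_\mu\in A$ because
$B$ is a clique. This is impossible in a finite tree.

Now fix a leaf $\ell$. Let $A$ consist of the $v_\nu$ with $\nu$ on the path
from the root to $\ell$ and the $u_\nu$ with $\nu$ off this path. Then
$\omega(A)\le(a+1)+a\le r$, the remaining vertices form a clique, and every
constraint except $Q_\ell$ is obeyed. Apply Lemma \ref{gadget}.
\end{proof}

\section{Building critical graphs}

We want a tree whose paths involve about $rs$ choices, each between about $r$
vertices. We will ensure that every path gives a split by labelling the vertices
with those of a fixed small graph.

A \emph{host} is a graph $H$ with $\omega(H)\le r$ and $\alpha(H)\le s$,
together with a partition of its vertex set into two sets $X$ and $Y$. A
\emph{formula over $H$} consists of finitely many Boolean variables, each
labelled by a vertex of $H$, and a set of clauses
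\[
u_1\wedge\dots\wedge u_i\ \Rightarrow\ v_1\vee\dots\vee v_j\qquad(i+j\ge1).
\]
Many variables may have the same label, but the labels within a clause must be
distinct, and one of the following must hold:
\begin{enumerate}[label=(\roman*),nosep]
\item they form a clique, those on the left lie in $Y$, and those on the right
lie in $X$;
\item they form an independent set, those on the left lie in $X$, and those on
the right lie in $Y$.
\end{enumerate}
An empty conjunction is true and an empty disjunction is false. So the clauses
$v$ and $\neg v$ are allowed for any variable $v$.

A truth assignment is \emph{sparse} if its true variables have distinct labels.
A clause is \emph{essential} if some sparse assignment satisfies all the other
clauses.

\begin{lem}\label{formula}
Let $\Phi$ be a formula over $H$ with $n_1$ variables and $n_2$ clauses. There
is a graph $G_\Phi$ with at most $n_1+(r+1)(s+1)n_2$ vertices, weakly chordal if
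$H$ is a cograph, such that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $G_\Phi$ has a split, then $\Phi$ is satisfiable.
\item If a sparse assignment satisfies $\Phi$, then $G_\Phi$ has a split.
\item If $\Phi$ is unsatisfiable and has $N$ essential clauses, then $G_\Phi$
has an $(r,s)$-critical induced subgraph with at least $N$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Define a graph $G$ on the set of variables. Two variables with different labels
are adjacent iff their labels are adjacent in $H$. Two variables with the same
label are adjacent iff that label is in $Y$. If $H$ is a cograph, then so is
$G$.

Identify an assignment with the partition $(A,B)$ in which $A$ consists of the
false variables labelled in $X$ and the true variables labelled in $Y$. The
variables in a clause of type (i) form a clique of size at most $r$, and the
clause fails iff they all lie in $A$. Those in a clause of type (ii) form an
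independent set of size at most $s$, and the clause fails iff they all lie in
$B$. So the clauses are constraints, and we let $G_\Phi=G^+$.

By Lemma \ref{gadget}, it remains to check that every sparse assignment is a
split of $G$. A clique in $A$ cannot repeat a label from $X$, as variables with
that label are non-adjacent. It cannot repeat a label from $Y$, as at most one
variable with that label is true. Its labels therefore form a clique of the same
size in $H$, so $\omega(A)\le r$. In the same way, an independent set in $B$ has
distinct labels, so $\alpha(B)\le s$.
\end{proof}

Our formulas will describe a branching walk through the host. A \emph{step} from
a vertex $h$ of $H$ is of one of two kinds.

A \emph{simple step} is given by a nonempty set $S$. Either $h\in Y$,
$S\subseteq X$ and $S\cup\{h\}$ is a clique, or $h\in X$, $S\subseteq Y$ and
$S\cup\{h\}$ is independent. Its \emph{outcomes} are the elements of $S$. The
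outcome $z$ \emph{uses} the vertex $z$ and \emph{leads to} $z$.

A \emph{product step} requires $h\in Y$. It is given by a vertex $h'\in Y$ and
disjoint nonempty sets $Q_1,\ldots,Q_t\subseteq X$, with $t\ge1$. Each
$Q_j\cup\{h\}$ must be a clique, and $\{x_1,\ldots,x_t,h'\}$ must be independent
whenever $x_j\in Q_j$ for all $j$. Its outcomes are these tuples
$(x_1,\ldots,x_t)$. Such an outcome uses $x_1,\ldots,x_t,h'$ and leads to $h'$.

A \emph{plan} is a finite rooted tree in which each node has a \emph{position}
in $H$, and each non-leaf node has a step from its position. The children of the
node correspond to the outcomes of the step, and are positioned where those
outcomes lead. We require that no vertex of $H$ is used twice along a path from
the root, counting the position of the root as used at the start.

To a plan $T$ we associate a formula $\Phi_T$. It has a variable $v_\nu$ for
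each node $\nu$, labelled by the position of $\nu$, and it has the clause
$v_{\rm root}$. If $\nu$ has a simple step, we add the clause
$v_\nu\Rightarrow\bigvee_\mu v_\mu$, where $\mu$ runs over the children of
$\nu$. If $\nu$ has a product step, we add a variable $u_{\nu,x}$ with label $x$
for each $x\in Q_1\cup\dots\cup Q_t$, and the clauses
\[
v_\nu\Rightarrow\bigvee_{x\in Q_j}u_{\nu,x}
\qquad\text{and}\qquad
u_{\nu,x_1}\wedge\dots\wedge u_{\nu,x_t}\Rightarrow v_\mu
\]
for each $j$ and for each outcome $(x_1,\ldots,x_t)$, with $\mu$ the
corresponding child. By the definition of a step, $\Phi_T$ is a formula over
$H$.

\begin{lem}\label{plan}
Every assignment satisfying $\Phi_T$ makes $v_\ell$ true for some leaf $\ell$.
For each leaf $\ell$, there is a sparse assignment satisfying $\Phi_T$ in which
$v_\ell$ is the only true leaf variable.

Consequently, if $H$ has a plan with $N$ leaves then $F(r,s)\ge N$, and if
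moreover $H$ is a cograph then $P(r,s)\ge N$.
\end{lem}

\begin{proof}
The root variable is true, and if the variable of a non-leaf node is true then
the clauses force that of some child to be true. This gives the first claim.

For the second, make $v_\nu$ true for each node $\nu$ on the path to $\ell$. If
the path leaves $\nu$ by the outcome $(x_1,\ldots,x_t)$ of a product step, make
$u_{\nu,x_1},\ldots,u_{\nu,x_t}$ true as well. Make all other variables false.
The clauses of nodes off the path have false left sides, and those of nodes on
the path hold by construction. The labels of the true variables are the vertices
used along the path, so the assignment is sparse.

If we add the clause $\neg v_\ell$ for every leaf, we get an unsatisfiable
formula in which each new clause is essential. Now apply Lemma \ref{formula}.
\end{proof}

It remains to find a good host. A product step uses many vertices of $X$ and
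only one of $Y$, so we can afford to put nearly all the vertices in $X$.

Let $a,b,c,t$ be positive integers. For $i=1,2$, let $X_i$ be a disjoint union
of $t$ \emph{blocks}, each a complete $a$-partite graph with parts of size $b$.
Let $Y_i$ be a complete $c$-partite graph with parts of size $tb$. Let
$H(a,b,c,t)$ be the disjoint union of the join of $X_1$ with $Y_1$ and the join
of $X_2$ with $Y_2$, and put $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$. This is a
cograph with
\[
\omega=a+c\qquad\text{and}\qquad\alpha=2tb.
\]

\begin{lem}\label{host}
If $ct>a$, then $H(a,b,c,t)$ has a plan of depth $2ab$, with all positions in
$Y$, whose number of leaves is
\[
\left(\frac{(ab)!}{(b!)^a}\right)^{2t}.
\]
\end{lem}

\begin{proof}
Start in $Y_1$. From a position in $Y_i$, take the following product step. Let
$Q_j$ consist of one unused vertex from each part of the $j$th block of $X_i$
that still has one, and let $h'$ be an unused vertex of $Y_{3-i}$. Each $Q_j$ is
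a clique joined to $Y_i$. There are no edges between different blocks, or
between $X_i$ and $Y_{3-i}$. So this is indeed a product step.

The position alternates between $Y_1$ and $Y_2$, and a step from $Y_i$ uses one
vertex in every block of $X_i$. Thus the blocks last for exactly $2ab$ steps.
These steps need at most $ab+1\le ctb$ vertices of each $Y_i$, which are
available. A leaf is specified by listing, for each of the $2t$ blocks, the
parts in which its successive vertices were used. The possible lists are exactly
those in which each of the $a$ parts occurs $b$ times, and the lists for
different blocks can be chosen independently.
\end{proof}

For example, taking $(a,b,c,t)=(r-2,1,2,r/2)$ shows that
$P(r,r)\ge((r-2)!)^r$ for even $r\ge4$. This is roughly $(r/e)^{r^2}$. Letting
$b$ grow removes the factor $e$.

\begin{cor}\label{lower}
For $r\ge3$ and $s\ge1$, we have
$P(r,s)\ge(\lfloor(r-1)/2\rfloor!)^{s/2}$. If $s\le r$ and
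$s/\log r\to\infty$, then $P(r,s)\ge((1-o(1))r)^{rs}$.
\end{cor}

\begin{proof}
For the first bound put $a=\lfloor(r-1)/2\rfloor$. If $s=1$, use Proposition
\ref{first}. Otherwise use Lemmas \ref{plan} and \ref{host} with $b=1$, $c=a+1$
and $t=\lfloor s/2\rfloor$.

For the second, take
\[
b=\big\lfloor\sqrt{s/\log r}\big\rfloor,\qquad t=\lfloor s/(2b)\rfloor,\qquad
c=\lceil r/t\rceil,\qquad a=r-c.
\]
Then $b\to\infty$ and $t/\log r\to\infty$. We have $ct\ge r>a$, as well as
$s(1-1/t)\le2tb\le s$ and $a\ge r(1-2/t)$. Since $(ab)!\ge(ab/e)^{ab}$ and
$b!\le e\sqrt b\,(b/e)^b$, we get
\[
\log P(r,s)\ge2tab\left(\log a-\frac{\log(e\sqrt b)}{b}\right)
\ge rs\Big(1-\frac3t\Big)(\log r-o(1))=rs(\log r-o(1)).\qedhere
\]
\end{proof}

\section{Ramsey graphs}

If we do not insist on perfection, the largest host has $R(r+1,s+1)-1$ vertices.
We do not know what it looks like, but we can still use almost all of its
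vertices. For this we need a theorem of Pr\"omel and R\"odl \cite{promel}: for
every $K$ there is $\gamma>0$ such that, for large $n$, any graph on $n$
vertices with $\omega,\alpha\le K\log n$ contains every graph on at most
$\gamma\log n$ vertices as an induced subgraph.

\begin{prop}\label{ramsey}
For every $C\ge1$ there is $\eta>0$ such that
$F(r,s)\ge(\eta r)^{R(r+1,s+1)}$ whenever $1\le s\le r\le Cs$.
\end{prop}

\begin{proof}
Implied constants may depend on $C$. By decreasing $\eta$, we may assume that
$r$ is large. Take a graph on $m=R(r+1,s+1)-1$ vertices with $\omega\le r$ and
$\alpha\le s$. By Erd\H{o}s's bound \cite{erdos} we have $m\ge2^{s/2}$, so
$\log(m/r)\ge r/(4C)$. Hence there is an integer $q=\Theta(r)$ such that every
set of at least $m/r$ vertices contains an induced copy of every graph on $4q$
vertices.

A \emph{tile} is an induced subgraph with four parts $Z_0,Z_1,Z_2,Z_3$ of size
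$q$, in which $Z_1$ and $Z_3$ are cliques, $Z_0$ is completely joined to $Z_1$,
$Z_2$ is completely joined to $Z_3$, and there are no other edges. Greedily
choose $\ell$ disjoint tiles, where $4q\ell\ge(1-1/r)m$. Our host is the graph
induced by their union, with the parts $Z_1,Z_3$ in $X$ and the parts $Z_0,Z_2$
in $Y$. Within a tile, any nonempty subset of $Z_{j+1}$ gives a simple step from
any vertex of $Z_j$, with indices taken modulo $4$.

We first arrange to move between tiles. Write $h\to z$ if $\{z\}$ gives a simple
step from $h$. For $x\in X$ and $y\in Y$, we have $y\to x$ if they are adjacent
and $x\to y$ if not. Given two tiles, match three $X$-vertices of the first with
three $Y$-vertices of the second. Two of the resulting arrows point the same
way, and we orient the pair of tiles in that direction. Every tournament has a
Hamilton path, so we can number the tiles so that there are two disjoint arrows
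from each tile to the next. We can therefore choose, in order, distinct vertices
$e_i,f_i$ in the $i$th tile such that $f_i\to e_{i+1}$ for $i<\ell$. Indeed,
once $e_i$ is chosen, one of the two arrows does not start at $e_i$.

The plan starts at $e_1$. On reaching $e_i$, take $4(q-3)$ simple steps around
the $i$th tile, each time letting $S$ consist of all unused vertices of the next
part other than $f_i$. The $j$th step into a given part has at least $q-1-j$
outcomes. So these steps multiply the number of branches by at least
$((q-2)!)^4$. Afterwards each part still has an unused vertex other than $f_i$.
Using steps with a single outcome, we reach the part preceding that of $f_i$ in
at most three steps, go to $f_i$, and then go to $e_{i+1}$ if $i<\ell$.

No vertex is used twice, so Lemma \ref{plan} gives
\[
\log F(r,s)\ge4\ell\log((q-2)!)\ge4q\ell(\log r-O(1))
\ge(m+1)(\log r-O(1)).\qedhere
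\]
\end{proof}

\section{Upper bounds}

From now on we identify a partition $(A,B)$ of a vertex set $V$ with the
indicator vector of $A$. The arguments of \cite{feder,heggernes,warn} rest on
the fact that any two splits are close in Hamming distance. One starts from a
partition and repairs it by a branching search of bounded depth. We use the same
search, but measure Euclidean distance from a fractional point. This is what
gives the sharp base.

Let $r\ge s\ge0$, and put
\[
\rho=\max(r,64),\qquad\delta=\rho^{-1/2},\qquad
\lambda=(\rho+1)^{1/(1-2\delta)}.
\]
Note that $\lambda=(1+o(1))r$ as $r\to\infty$. A \emph{witness} for a partition
$(A,B)$ is a clique of size $r+1$ in $A$ or an independent set of size $s+1$ in
$B$. So the splits are the partitions with no witness.

\begin{lem}\label{search}
Let $G$ be a graph on $V$, let $x\in[0,1]^V$ and $M\ge0$, and put
\[
\mathcal B=\{p\in\{0,1\}^V\mid\|p-x\|^2\le M\}.
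\]
Either $\mathcal B$ contains a split, or there is a family of at most
$2\lambda^M$ sets, each of size at most $r+1$, that includes a witness for every
member of $\mathcal B$.
\end{lem}

\begin{proof}
Let $z\in\{0,1\}^V$ be a nearest point to $x$, and let
$D=\{v\mid\delta\le x_v\le1-\delta\}$. We grow a forest whose nodes are members
of $\mathcal B$, possibly with repetitions. The roots are the members of
$\mathcal B$ that agree with $z$ outside $D$. If a node $q$ is not a split,
choose a witness $W(q)$ for it. The children of $q$ are the members of
$\mathcal B$ obtained by flipping one coordinate $w\in W(q)\setminus D$ with
$q_w=z_w$.

Suppose that no node is a split, and let $p\in\mathcal B$. Say that a partition
\emph{follows} $p$ if it agrees with $p$ on $D$ and wherever it differs from
$z$. Such a partition is at least as close to $x$ as $p$ is, so it lies in
$\mathcal B$. In particular some root follows $p$. Let $q$ be a deepest node
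that follows $p$. If $p_w\ne q_w$ for some $w\in W(q)$, then $w\notin D$ and
$q_w=z_w$, so flipping $w$ gives a child that follows $p$. Hence $p$ and $q$
agree on $W(q)$, which is therefore a witness for $p$.

It remains to show that the forest has at most $2\lambda^M$ nodes. Passing to a
child increases the squared distance from $x$ by at least $1-2\delta$. So the
tree with root $q$ has depth at most $(M-\|q-x\|^2)/(1-2\delta)$. Each node has
at most $\rho+1$ children, so this tree has at most $2\lambda^{M-\|q-x\|^2}$
nodes. Summing over the roots gives at most
\[
2\lambda^M\prod_{v\in D}\Big(\lambda^{-x_v^2}+\lambda^{-(1-x_v)^2}\Big)
\]
nodes. We claim that each factor in the product is at most $1$. By symmetry we
may assume that $\xi=x_v$ lies in $[\delta,1/2]$. The function
$\lambda^{2\xi-1}/\xi^2$ is log-convex, and its values at the ends of this
interval are $\rho/(\rho+1)$ and $4$. So it is at most $4\le\log\lambda$
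throughout. Thus
\[
1+\lambda^{2\xi-1}\le1+\xi^2\log\lambda\le\lambda^{\xi^2},
\]
and dividing by $\lambda^{\xi^2}$ proves the claim.
\end{proof}

We choose the centre $x$ as in a standard proof of Jung's theorem on enclosing
balls \cite{jung}. Write $\phi(x)=\langle x,\one-x\rangle=\sum_vx_v(1-x_v)$. For
any $x,y$ we have
\begin{equation}\label{taylor}
\phi(y)=\phi(x)+\langle\one-2x,y-x\rangle-\|y-x\|^2.
\end{equation}
Since $\phi$ vanishes on $\{0,1\}^V$, every partition $p$ satisfies
\begin{equation}\label{radius}
\|p-x\|^2=\phi(x)+\langle\one-2x,p-x\rangle.
\end{equation}

\begin{cor}\label{upper}
For $r\ge s$, we have $P(r,s)\le\lambda^{rs+3}$ and
$F(r,s)\le\lambda^{R(r+1,s+1)+2}$.
\end{cor}

\begin{proof}
Let $G$ be $(r,s)$-critical. Put $m=rs$ when proving the first bound, where $G$
is perfect, and $m=R(r+1,s+1)-1$ when proving the second. Either way, an induced
subgraph of $G$ with $\omega\le r$ and $\alpha\le s$ has at most $m$ vertices.

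For each vertex $v$, take a split of $G-v$ and add $v$ to its second part. Call
the resulting partition $p^v=(A_v,B_v)$. For any $u,v$, the set
$(A_u\cap B_v)\setminus\{v\}$ has $\omega\le r$ and $\alpha\le s$, so
$\langle p^u,\one-p^v\rangle\le m+1$. By averaging, $\phi\le m+1$ on the convex
hull of the $p^v$. Let $x$ maximise $\phi$ on this convex hull. Then
$\langle\one-2x,p^v-x\rangle\le0$, so $\|p^v-x\|^2\le m+1$ for all $v$ by
\eqref{radius}.

As $G$ has no split, Lemma \ref{search} gives at most $2\lambda^{m+1}$ sets of
size at most $r+1$ that include a witness for each $p^v$. Every witness for
$p^v$ contains $v$. So these sets cover $V$, and
$|V|\le2(r+1)\lambda^{m+1}\le\lambda^{m+3}$.
\end{proof}

We can now read off the sizes of the largest critical graphs.

\begin{thm}\label{main}
We have
\[
P(k)=\Big(\big(\tfrac12+o(1)\big)k\Big)^{k^2/4}
\qquad\text{and}\qquad
F(r,r)=\Theta(r)^{R(r+1,r+1)}.
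\]
Moreover $P(r,s)=r^{\Theta(rs)}$ uniformly for $r\ge2$ and $1\le s\le r$, and
$P(r,s)=((1+o(1))r)^{rs}$ if in addition $s/\log r\to\infty$.
\end{thm}

\begin{proof}
The statements about $F(r,r)$ and $P(r,s)$ follow from Corollary \ref{lower},
Proposition \ref{ramsey} and Corollary \ref{upper}. (For $r\le4$, use the
trivial bound $P(r,s)\ge2$.) The lower bound on $P(k)$ follows from Lemma
\ref{pad} with $r=\lceil k/2\rceil$ and $s=\lfloor k/2\rfloor$.

For the upper bound, suppose $r+s=k$ and $r=(1+\theta)k/2$ with
$0\le\theta\le1$. Writing $L=\log(k/2)$, we have
\[
rs\log r=\frac{k^2}4(1-\theta^2)\big(L+\log(1+\theta)\big)
\le\frac{k^2}4(L+\theta-\theta^2L)\le\frac{k^2}4\Big(L+\frac1{4L}\Big).
\]
Hence, uniformly over $r\ge s$ with $r+s=k$,
\begin{equation}\label{balanced}
\lambda^{rs+3}\le\Big(\big(\tfrac12+o(1)\big)k\Big)^{k^2/4}.
\end{equation}
The sum in Lemma \ref{pad} has only $k+1$ terms, so $P(k)$ satisfies the same
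bound.
\end{proof}

\section{Recognising coverable graphs}

The proof of Lemma \ref{search} is an algorithm, provided we are given a centre
close to all the splits. For perfect graphs, linear programming finds such a
centre even though no split is known.

We need three standard facts. First, in a perfect graph, a nonnegative vector
with sum at most $1$ on each clique is a convex combination of indicator vectors
of independent sets \cite{chvatal}. Second, cliques and independent sets of
maximum weight in a perfect graph can be found in polynomial time
\cite[Chapter 9]{gls}. Third, suppose a polytope is defined by inequalities of
polynomial bit length, and that in polynomial time we can find an inequality
violated by a given point if there is one. Then in polynomial time we can find a
vertex maximising a given linear function, or determine that the polytope is
empty \cite[Chapter 6]{gls}.

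\begin{thm}\label{algorithm}
For $r\ge s$, we can decide whether a perfect graph on $n$ vertices is
$(r,s)$-coverable in time $\lambda^{rs+1}n^{O(1)}$. Hence we can decide whether
it is $k$-coverable in time $((1/2+o(1))k)^{k^2/4}n^{O(1)}$.
\end{thm}

\begin{proof}
We may assume $1\le r\le n$. Let $K$ be the polytope of all $x\in[0,1]^V$ with
\[
\sum_{v\in Q}x_v\le r\qquad\text{and}\qquad\sum_{v\in I}(1-x_v)\le s
\]
for all cliques $Q$ and independent sets $I$. It contains every split, and by
the second and third facts we can optimise over it. If it is empty, we answer
no. For $x\in K$, the first fact writes $x/r$ as a convex combination of
indicator vectors of independent sets. Each of these has inner product at most
$s$ with $\one-x$, so $\phi(x)\le rs$.

We approximately maximise $\phi$ by the method of Frank and Wolfe \cite{frank}.
Start at a vertex $x$ of $K$. Find a vertex $y$ maximising
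$\langle\one-2x,y-x\rangle$. If the maximum exceeds $1$, replace $x$ by
$x+(y-x)/(2n)$ and repeat. By \eqref{taylor}, each replacement increases $\phi$
by at least $1/(2n)-n/(2n)^2=1/(4n)$. As $0\le\phi\le n/4$, there are at most
$n^2$ replacements. The vertices of $K$ have polynomial bit length, so all the
points $x$ do too.

When we stop, \eqref{radius} shows that every split $p$ has
$\|p-x\|^2\le rs+1$. Build the forest of Lemma \ref{search} with $M=rs+1$. By
the proof of that lemma, the graph has a split iff some node is one.

The forest has at most $2\lambda^{rs+1}$ nodes, and each takes polynomial time.
Indeed, witnesses are found using the second fact. The roots are listed by
starting from $z$ and flipping coordinates of $D$ in increasing order,
backtracking on leaving $\mathcal B$. This misses no root, since such flips
never decrease the distance from $x$.

For the last claim, try each pair with $r+s=k$, passing to the complement if
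$r<s$, and use \eqref{balanced}.
\end{proof}

We now recall two hypotheses from \cite{impagliazzo} about the satisfiability of
formulas with $N$ variables. The \emph{exponential time hypothesis} (ETH) says
that, for some $\gamma>0$, $3$-SAT cannot be solved in time $O(2^{\gamma N})$.
The \emph{strong exponential time hypothesis} (SETH) says that for every
$\gamma<1$ there is $d$ such that $d$-SAT cannot be solved in time
$O(2^{\gamma N})$. To get a reduction, we replace our single large plan by
several smaller ones and put clauses between their leaves.

\begin{thm}\label{hard}
Under ETH, no algorithm decides whether a weakly chordal graph on $n$ vertices
is $k$-coverable in time $k^{o(k^2)}n^{O(1)}$. Under SETH, none does so in time
$k^{(1/4-\varepsilon)k^2}n^{O(1)}$, for any $\varepsilon>0$.
\end{thm}

\begin{proof}
Suppose some algorithm takes time $O(k^{\beta k^2/4}n^C)$, where $\beta,C>0$ are
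constants. Both claims follow if we show that $d$-SAT can be solved in time
$O(2^{\gamma N})$ for every $d\ge3$ and every $\gamma>\beta$.

Fix $d$ and an even integer $g\ge2$. Let $\Psi$ be an instance of $d$-SAT with
$N$ variables and no empty or repeated clauses. Divide its variables into $g$
groups of size at most $\lceil N/g\rceil$. Put
\[
r=s=g(a+1),\qquad k=2r,\qquad L=(a!)^r,
\]
where $a$ is the least positive integer for which $L\ge2^{\lceil N/g\rceil}$.
As $a\to\infty$ we have $g\log_2L\sim r^2\log_2r$, and increasing $a$ by one
changes this quantity by a factor $1+o(1)$. So as $N\to\infty$,
\[
L=2^{(1+o(1))N/g}\qquad\text{and}\qquad k^{k^2/4}=2^{(1+o(1))N}.
\]

Let $H$ be the join of $g$ copies of $H(a,1,1,r/2)$. This is a cograph with
$\omega=\alpha=r$. Since $r/2>a$, Lemma \ref{host} gives a plan $T_i$ in the
$i$th copy with $L$ leaves, all positioned in $Y$. Attach to each leaf of $T_i$
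an assignment of the $i$th group, in such a way that every assignment occurs.

Let $\Phi$ be the union of the formulas $\Phi_{T_i}$ together with the following
clauses. Take a clause of $\Psi$, and let $J$ be the set of groups that it
involves. For each choice of leaves $\ell_i$ of $T_i$, for $i\in J$, whose
assignments falsify it, add the clause $\neg\bigwedge_{i\in J}v_{\ell_i}$. Its
labels are $Y$-vertices in different copies, so it is a clause of type (i) with
empty right side.

We now use Lemma \ref{plan}. An assignment satisfying $\Phi$ makes a leaf
variable true in each $T_i$. Choosing one such leaf for each $i$ gives an
assignment satisfying $\Psi$. Conversely, given an assignment satisfying $\Psi$,
choose a leaf of each $T_i$ that agrees with it. The sparse assignments for
these leaves together satisfy $\Phi$, and their union is sparse because
different plans have disjoint sets of labels. By Lemmas \ref{formula} and
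\ref{pad}, $\Psi$ is satisfiable iff the weakly chordal graph $(G_\Phi)^*$ is
$k$-coverable.

For fixed $d$ and $g$, the formula $\Phi$ has size at most $L^dN^{O(1)}$. So the
graph has $2^{O(dN/g)}$ vertices and can be built in time $2^{O(dN/g)}$, where
the constants in these exponents are absolute once $N$ is large. We have thus
decided $\Psi$ in time $2^{(\beta+O(d/g)+o(1))N}$, where the constant in
$O(d/g)$ depends only on $C$. Taking $g$ large completes the proof.
\end{proof}

\section{Open questions}

Theorem \ref{main} determines $\log P(r,s)$ only up to a constant factor when
$s$ is fixed. For $s=1$, Proposition \ref{first} and Corollary \ref{upper} give
\[
r^{(1/2-o(1))r}\le P(r,1)\le r^{(1+o(1))r},
\]
and it would be interesting to know the right exponent.

For arbitrary graphs, is $F(r,r)=((1+o(1))r)^{R(r+1,r+1)}$? Our lower bound
loses a constant factor in the base because the cliques in our tiles have size
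only a small multiple of $r$.

Finally, comparability graphs lie between permutation graphs and perfect graphs.
Can a minimal poset that is not a union of $k$ sets, each a chain or an
antichain, have $k^{\Omega(k^2)}$ elements?

\end{document}
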